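\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\bP}[1]{{\mathbb{P}}\left[{#1}\right]}
\newcommand{\bE}[1]{{\mathbb{E}}\left[{#1}\right]}
\newcommand{\myproof}{\par\noindent{\bf Proof.}\ }
\newcommand{\myendpf}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the zero-one law for\\ connectivity in random key graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random key graph each of $n$ nodes receives $K$ random keys from a pool of size $P$, and nodes with a common key are adjacent. Ya\u{g}an and Makowski proved that connectivity obeys a sharp zero-one law at $K^2/P=(\log n)/n$ when $P=\Omega(n)$. We give a short, self-contained proof of their theorem. One exponential moment bound controls cuts of all sizes at once, and the one-law follows by summing a geometric series. A few more lines remove the condition on the pool size, recovering a result of Rybarczyk.
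\end{abstract}

\section{Introduction}

\subsection{Background}

Eschenauer and Gligor \cite{EG} proposed securing a wireless sensor network by loading each sensor with a ring of $K$ keys, picked at random from a pool of $P$ keys. Two sensors can communicate securely if their rings intersect. When radio range is no constraint, the secure links among $n$ sensors form the {\em random key graph}, also called the uniform random intersection graph.

A given link is present with probability close to $K^2/P$ when this ratio is small. The analogy with Erd\H{o}s-R\'enyi graphs \cite{Bollobas} therefore suggests writing
\begin{equation}
\frac{K_n^2}{P_n}=\frac{\log n+\alpha_n}{n}.
\label{eq:Scaling}
\end{equation}
For $K_n\geq 2$ one expects the probability of connectivity to tend to zero if $\alpha_n\to-\infty$, and to one if $\alpha_n\to\infty$. This was conjectured in \cite{BG,YM08}.

\subsection{Related work}

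The zero-law is caused by isolated nodes and is proved in \cite{BG,GJ,YM08}. The one-law is harder. For $P_n\geq n$, Di Pietro et al.\ \cite{DP} obtained it at a large constant multiple of the threshold. Blackburn and Gerke \cite{BG} reduced the constant to $1+\varepsilon$, treating three ranges of component sizes separately. They also settled the case $K_n=2$.

Ya\u{g}an and Makowski \cite{YM} proved the sharp one-law for $P_n=\Omega(n)$. They first reduce to $\alpha_n=o(n)$ and dispose of isolated nodes. They then count spanning trees and split the component sizes into three ranges, each giving two sums to estimate. Independently, Rybarczyk \cite{R1} proved the conjecture for all pool sizes. Her argument, as described in \cite{YM}, goes through branching process lemmas. Later work treats $k$-connectivity \cite{ZYG} and unequal ring sizes \cite{Y}, the latter building on the estimates of \cite{YM}.

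Shorter arguments are known in restricted settings. Some special cases are handled in \cite{YMsimple}. Rybarczyk's coupling with Erd\H{o}s-R\'enyi graphs \cite{R2} can be transferred to random key graphs when $P_n=n^\beta$ with $\beta>1$. Bergman and Leskel\"a \cite{BL} use a direct union bound over cuts for the dual model, in which the keys are the vertices and the rings are hyperedges. There the probability of a cut factors over the rings, which is not the case here.

\subsection{Contributions}

The theorems below are known, and the contribution is their proof. We start as in \cite{BG,DP,YM}, with a union bound over sets of $r$ nodes, conditioning on the keys held by such a set. Those papers then bound the probability that the number $U_r$ of these keys falls below a cutoff, and different ranges of $r$ need different treatments.

We instead bound a truncated exponential moment of $U_r$, which charges for each repeated key separately (Lemma \ref{lem:Moment}). Revealing draws one at a time to bound such a moment is a standard Chernoff-type device. The point here is that a single choice of truncation level is accurate enough for every $r$ from $1$ to $n/2$. The theorem of \cite{YM} then needs no case distinction on $r$, no spanning trees, no reduction of the scaling and no separate one-law for isolated nodes. No result from the papers above is used.

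\subsection{The structure of the paper}

Section \ref{sec:Model} defines the model and Section \ref{sec:Main} states the results. Section \ref{sec:Roadmap} derives the one-law from one inequality, which is proved in Sections \ref{sec:Moment} and \ref{sec:ProofProp}. Section \ref{sec:Zero} gives the zero-law and completes the proof of the main theorem. Section \ref{sec:AllPools} is a supplement that covers small key pools.

\subsection{Notation and conventions}

Limits are taken as $n\to\infty$, logarithms are natural, and $x^+=\max(x,0)$. We abbreviate random variable to rv. We use the standard bounds $(n/r)^r\leq\binom{n}{r}\leq(en/r)^r$ for $1\leq r\leq n$.

\section{Random key graphs}
\label{sec:Model}

Let $\theta=(K,P)$ with integers $1\leq K\leq P$. The key rings $R_1,\ldots,R_n$ are independent, uniformly distributed $K$-element subsets of $\{1,\ldots,P\}$. The graph $\mathbb{K}(n;\theta)$ has nodes $1,\ldots,n$, and distinct nodes $i$ and $j$ are adjacent when $R_i\cap R_j\neq\emptyset$. We write $P(n;\theta)$ for the probability that it is connected.

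Drawing the keys of a ring one by one shows that it avoids a given set of $u$ keys with probability
\begin{equation}
h(u):=\prod_{j=0}^{K-1}\left(1-\frac{u}{P-j}\right)^+
\leq\left(1-\frac{u}{P}\right)^K\leq e^{-uK/P}.
\label{eq:Avoid}
\end{equation}

\section{The main result}
\label{sec:Main}

A {\em scaling} is a sequence $\theta_n=(K_n,P_n)$ of such parameters, and its {\em deviation function} $\alpha_n$ is defined by (\ref{eq:Scaling}). The scaling is {\em admissible} if $K_n\geq2$ for all large $n$. The following is the main theorem of Ya\u{g}an and Makowski \cite{YM}.

\begin{theorem}
\label{thm:Main}
{\sl Let $\theta_n$ be an admissible scaling.

(i) If $\alpha_n\to-\infty$, then $P(n;\theta_n)\to0$.

(ii) If $\alpha_n\to\infty$, and there is $\sigma>0$ such that $P_n\geq\sigma n$ for all large $n$, then $P(n;\theta_n)\to1$.}
\end{theorem}

The same method gives the stronger one-law of Rybarczyk \cite{R1}.

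\begin{theorem}
\label{thm:AllPools}
{\sl For every admissible scaling with $\alpha_n\to\infty$, we have $P(n;\theta_n)\to1$.}
\end{theorem}

\section{A roadmap for the proof of the one-law}
\label{sec:Roadmap}

Let $B_{n,r}$ be the event that no edge joins $\{1,\ldots,r\}$ to $\{r+1,\ldots,n\}$. A disconnected graph has a component with at most $n/2$ nodes, so by symmetry
\begin{equation}
1-P(n;\theta)\leq\sum_{1\leq r\leq n/2}\binom{n}{r}\bP{B_{n,r}}.
\label{eq:Union}
\end{equation}
One inequality bounds all the terms.

\begin{proposition}
\label{prop:Cut}
{\sl Suppose that $K\geq2$ and $\alpha:=nK^2/P-\log n\geq0$. For $1\leq r\leq n/2$ and $\rho=r/n$, we have
\[
\binom{n}{r}\bP{B_{n,r}}\leq e^{-n^{1/3}}
+\left(e^9\max\left(2e^{-\frac{\alpha}{2}},\rho^{\frac{2K}{3}-1}\right)\right)^r.
\]}
\end{proposition}

Part (ii) of Theorem \ref{thm:Main} follows at once. Under its hypotheses $K_n^2\geq\sigma\log n$ for large $n$, so $K_n\to\infty$ and
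\[
\varepsilon_n:=2e^9\max\left(e^{-\alpha_n/2},\,2^{-2K_n/3}\right)\to0.
\]
Since $\rho\leq\frac12$, the last term in Proposition \ref{prop:Cut} is at most $\varepsilon_n^r$. For large $n$, the bound (\ref{eq:Union}) therefore gives
\[
1-P(n;\theta_n)\leq ne^{-n^{1/3}}+\frac{\varepsilon_n}{1-\varepsilon_n}\to0.
\]

\section{An exponential moment of the rv $U_r$}
\label{sec:Moment}

Let $U_r:=|R_1\cup\cdots\cup R_r|$.

\begin{lemma}
\label{lem:Moment}
{\sl For $0<z\leq1$ and $y>0$, we have
\[
\bE{z^{U_r}}\leq z^{yP}+(z+y)^{rK}.
\]}
\end{lemma}

\myproof
Fill the rings $R_1,\ldots,R_r$ in turn, each by $K$ draws without replacement from the whole pool. Call a draw a {\em repeat} if its key has been seen before. For $t=1,\ldots,rK$, set $\xi_t=1$ if draw $t$ is a repeat and at most $yP$ distinct keys were seen before it. Set $\xi_t=0$ otherwise.

Suppose that $v$ distinct keys were seen before draw $t$, and that $j$ of them lie in the ring being filled. Then draw $t$ is a repeat with probability $\frac{v-j}{P-j}\leq\frac{v}{P}$. Hence the conditional expectation of $\xi_t$, given the earlier draws, is at most $y$. Conditioning successively gives
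\[
\bE{\prod_{t=1}^{rK}(z+\xi_t)}\leq(z+y)^{rK}.
\]

If $U_r\leq yP$, each repeat contributes a factor $z+1\geq1$ to the product, and each of the $U_r$ other draws contributes $z$. If $U_r>yP$, then $z^{U_r}\leq z^{yP}$. In both cases
\[
z^{U_r}\leq z^{yP}+\prod_{t=1}^{rK}(z+\xi_t),
\]
and we take expectations.
\myendpf

\section{A proof of Proposition \ref{prop:Cut}}
\label{sec:ProofProp}

Set
\[
z:=e^{-(n-r)K/P}\quad\mbox{and}\quad y:=\frac{8\rho^{2/3}}{K}.
\]
Given $R_1,\ldots,R_r$, the event $B_{n,r}$ requires $n-r$ independent rings to avoid a set of $U_r$ keys. By (\ref{eq:Avoid}) and Lemma \ref{lem:Moment},
\begin{equation}
\bP{B_{n,r}}\leq\bE{z^{U_r}}\leq z^{yP}+(z+y)^{rK}.
\label{eq:TwoTerms}
\end{equation}
We multiply each term by $\binom{n}{r}\leq(e/\rho)^r$.

For the first term, $n-r\geq n/2$ gives $z^{yP}\leq e^{-4n\rho^{2/3}}$. The inequality $\log x\leq x-1$ at $x=\rho^{-1/3}$ gives $\log(e/\rho)\leq3\rho^{-1/3}$, so that $(e/\rho)^r\leq e^{3n\rho^{2/3}}$. As $\rho\geq1/n$, we obtain
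\begin{equation}
\binom{n}{r}z^{yP}\leq e^{-n\rho^{2/3}}\leq e^{-n^{1/3}}.
\label{eq:First}
\end{equation}

For the second term, $z+y\leq(1+8/K)\max(z,\rho^{2/3})$, and so
\[
(z+y)^K\leq e^8\max\left(z^K,\rho^{2K/3}\right).
\]
Bernoulli's inequality gives $n^\rho\leq1+\rho(n-1)\leq2r$, whence
\[
z^K=e^{-(1-\rho)(\log n+\alpha)}\leq n^{\rho-1}e^{-\alpha/2}\leq2\rho\,e^{-\alpha/2}.
\]
Consequently
\begin{equation}
\binom{n}{r}(z+y)^{rK}\leq
\left(e^9\max\left(2e^{-\frac{\alpha}{2}},\rho^{\frac{2K}{3}-1}\right)\right)^r.
\label{eq:Second}
\end{equation}
Adding (\ref{eq:First}) and (\ref{eq:Second}) proves the proposition.
\myendpf

\section{Establishing the zero-law}
\label{sec:Zero}

Part (i) of Theorem \ref{thm:Main} is the usual second moment argument, as in \cite{BG,YM08}. We drop the subscript $n$ from $K$ and $P$, and write $p:=K^2/P$ and $q:=h(K)$. For large $n$ we have $p\leq(\log n)/n\leq\frac12$, and in particular $2K\leq P$. Two rings share $p$ keys on average, so $q\geq1-p\to1$.

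Let $X$ be the number of isolated nodes. Since $1-p\geq e^{-p-p^2}$ for $0\leq p\leq\frac12$, and $np^2\to0$, we have
\[
\bE{X}=nq^{n-1}\geq ne^{-np-np^2}=e^{-\alpha_n-np^2}\to\infty.
\]
Two given nodes are both isolated when their rings are disjoint and all other rings avoid these $2K$ keys. The product in (\ref{eq:Avoid}) and the inequality $(1-2x)^+\leq((1-x)^+)^2$ give $h(2K)\leq q^2$. Thus
\[
\bE{X(X-1)}=n(n-1)\,q\,h(2K)^{n-2}\leq\frac{\bE{X}^2}{q}.
\]
By the Cauchy-Schwarz inequality,
\[
\bP{X>0}\geq\frac{\bE{X}^2}{\bE{X^2}}
\geq\left(\frac{1}{\bE{X}}+\frac1q\right)^{-1}\to1.
\]
Hence $P(n;\theta_n)\to0$, and the proof of Theorem \ref{thm:Main} is complete.
\myendpf

\section{A proof of Theorem \ref{thm:AllPools}}
\label{sec:AllPools}

The condition $P_n\geq\sigma n$ served only to make $K_n$ tend to infinity. To do without it, take $n$ large enough that $K\geq2$ and $\alpha_n\geq0$, and split the sum (\ref{eq:Union}) at $r=2P$.

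If $r\leq2P$, then $\rho\leq2P/n\leq2K^2/\log n$. Using also $\rho\leq\frac12$ and $K\leq2^{K-1}$, we find
\[
\rho^{2K-3}\leq\frac{2K^2}{\log n}\cdot4^{2-K}\leq\frac{8}{\log n}.
\]
The last term in Proposition \ref{prop:Cut} is therefore at most $\delta_n^r$, where
\[
\delta_n:=2e^9\max\left(e^{-\alpha_n/2},(\log n)^{-1/3}\right)\to0.
\]
These values of $r$ contribute at most $ne^{-n^{1/3}}+\delta_n/(1-\delta_n)$ for large $n$, which tends to zero.

Now let $r>2P$. On $B_{n,r}$, some set $A$ of keys contains $R_1,\ldots,R_r$ and is avoided by all the other rings. Fix $A$ and put $x=|A|/P$. By (\ref{eq:Avoid}), applied to $A$ and to its complement, this has probability at most
\[
\left(x^r(1-x)^{n-r}\right)^K\leq\binom{n}{r}^{-K},
\]
because $\binom{n}{r}x^r(1-x)^{n-r}\leq1$. There are $2^P\leq2^{r/2}$ choices of $A$. As $K\geq2$ and $\rho\leq\frac12$, it follows that
\[
\binom{n}{r}\bP{B_{n,r}}\leq2^{r/2}\binom{n}{r}^{-1}
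\leq2^{r/2}\rho^r\leq\frac{2r}{n}\,2^{-r/2}.
\]
These values of $r$ contribute $O(1/n)$ in total, so the right side of (\ref{eq:Union}) tends to zero.
\myendpf

\end{document}
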